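\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Every knot modulo powers of two]{Large complete graphs contain every knot modulo powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Gordon showed that every embedding of $K_7$ in $\R^3$ contains a knot with odd Casson invariant.
Negami showed that straight-line embeddings of large complete graphs contain any prescribed knot,
which is false for arbitrary embeddings.
We prove that every embedding of a large complete graph contains a knot whose Vassiliev invariants,
up to any given order, agree with those of any prescribed knot modulo any given power of two.
No other modulus has this property.
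\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

All graphs in this article are finite, and all embeddings are piecewise linear embeddings in $\R^3$.
A graph is {\em intrinsically knotted\/} if it has no embedding in which all cycles are unknots.
The subject began with a theorem of Conway and Gordon~\cite{CG}:
every embedding of $K_7$ has a cycle for which $a_2$, the coefficient of $z^2$ in the Conway polynomial, is odd.
Much later work asks how small an intrinsically knotted graph can be.
Lee, Kim, Lee, and Oh~\cite{LKLO}, and independently Barsotti and Mattman~\cite{BM},
determined the fourteen with the fewest edges; see \cite{MP} for the present state of that problem.
Here we take up the other basic question, namely which knots a graph can be forced to contain.

For straight-line embeddings the answer was given by Negami~\cite{Ne}:
any given knot occurs in every such embedding of $K_N$ once $N$ is large.
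For arbitrary embeddings no knot type can be forced, since a complicated knot may be tied in each edge.
What can be forced are values of invariants.
Flapan~\cite{Fl}, and Shirai and Taniyama~\cite{ST}, forced large linking numbers and large values of $|a_2|$.
Fleming and Diesl~\cite{FD} forced a nonzero linking number divisible by a given power of two.
Flapan, Mellor, and Naimi~\cite{FMN} forced links with many components
in which all linking numbers and all values of $a_2$ are large in absolute value.
These results concern invariants of order at most two.

Call two oriented knots {\em $(n,m)$-congruent\/} if they are not distinguished by
any Vassiliev invariant of order at most $n$ with values in $\Z/m$.
In particular, their integer-valued invariants of order at most $n$ agree modulo $m$.
The theorem of Conway and Gordon says that every embedding of $K_7$ has a cycle
which is $(2,2)$-congruent to the trefoil.
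Our main theorem extends this to all knots and all orders, and determines the possible moduli.

\begin{theorem}\label{thm:main1}
For an integer $m\geq 2$ the following are equivalent.
\begin{enumerate}
\item For every $n$ there is $N$ such that every embedding of $K_N$ contains,
for every oriented knot $J$, an oriented cycle which is $(n,m)$-congruent to $J$.
\item The integer $m$ is a power of two.
\end{enumerate}
\end{theorem}

We can also prescribe several disjoint knots together with their linking numbers.

\begin{theorem}\label{thm:main2}
For all positive integers $r$, $n$, and $k$ there is $N$ with the following property.
Given an embedding of $K_N$, oriented knots $J_1,\dots,J_r$, and integers $l_{ii'}$ for $1\leq i<i'\leq r$,
there are disjoint oriented cycles $C_1,\dots,C_r$ such that $C_i$ is $(n,2^k)$-congruent to $J_i$ and
$\lk(C_i,C_{i'})\equiv l_{ii'} \pmod{2^k}$.
\end{theorem}

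Contracting an edge of an embedded graph creates no new link types,
so the same conclusion holds for every graph with a $K_N$ minor.
Suitable choices of residues recover the results of \cite{Fl,ST,FD,FMN} quoted above,
although our $N$ comes from Ramsey's theorem and is far larger than theirs.

Twist knots take every value of $a_2$, so that invariant cannot force genus above one or bridge number above two.
Theorem~\ref{thm:main1} does both.

\begin{theorem}\label{thm:main3}
Let $t$ be a positive integer and let $v$ be a nonconstant integer-valued Vassiliev invariant.
If $N$ is large enough, then every embedding of $K_N$ contains
\begin{enumerate}
\item a knot with $|v|>t$,
\item a knot whose genus and braid index are both at least $t$, and
\item a knot of bridge number at least three.
\end{enumerate}
\end{theorem}

Naimi~\cite{Na} asked whether arbitrarily large bridge number can be forced.
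Part (3) settles the first open case of his question, but we do not settle it in general.
By Theorem~\ref{thm:main1} it would suffice to find, for each $b$,
one $(n,2^k)$-congruence class containing no knot of bridge number at most $b$.

\section{Terminology} \label{sec:term}

Knots are oriented from now on.
An invariant $v$ with values in an abelian group is extended to knots with transverse double points by
$v(J_\times)=v(J_+)-v(J_-)$.
It is a {\em Vassiliev invariant of order at most $j$\/} if it vanishes on knots with more than $j$ double points.
Its value on a knot with exactly $j$ double points then depends only on the chord diagram $D$ of that knot,
and is denoted by $W_v(D)$.
See \cite{CDM} for this and other standard facts.

Two knots are {\em $n$-equivalent\/} if they share all Vassiliev invariants of order at most $n$,
with values in any abelian group.
For a group $F$, put $\gamma_1F=F$ and $\gamma_{j+1}F=[\gamma_jF,F]$.
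We quote two theorems, the first due to Gusarov \cite{Gu} (see also Habiro \cite[Section 6]{Ha})
and the second to Stanford \cite{St}.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item The $n$-equivalence classes of knots form a finitely generated abelian group $\G_n$ under connected sum.
The map sending a knot to its class is a Vassiliev invariant of order at most $n$.
\item If $J$ is $(j-1)$-equivalent to the unknot, then $J$ is the closure of a braid $pb$,
where the closure of $b$ is the unknot and $p$ lies in $\gamma_j$ of the pure braid group.
\end{enumerate}
\end{lemma}

Fix $n$ and $k$. We use the following notation.

\begin{itemize}
\item $q=2^{n+k}$, and $Q=\G_n/q\,\G_n$, a finite abelian group annihilated by $q$.
\item $\psi(J)$ is the class of the knot $J$ in $Q$.
\item $Q^j=\{\psi(J) \mid J \mbox{ is $(j-1)$-equivalent to the unknot}\}$.
These are subgroups, with $Q=Q^1\supseteq Q^2\supseteq\dots\supseteq Q^{n+1}=0$.
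\item $\psi_j$ is $\psi$ modulo $Q^{j+1}$, for $1\leq j\leq n$.
\end{itemize}
Since $Q/Q^{j+1}$ is a quotient of $\G_j$, the invariant $\psi_j$ has order at most $j$.

\begin{lemma}\label{lem:period}
If $\psi(J)=\psi(J')$, then $J$ and $J'$ are $(n,2^k)$-congruent.
\end{lemma}

\begin{proof}
Write $iL$ for the connected sum of $i$ copies of a knot $L$.
Then $J'$ is $n$-equivalent to $J\# qL$ for some $L$.
Let $v$ be a $\Z/2^k$-valued invariant of order at most $n$.
The formal difference of $L$ and the unknot is a signed sum of knots with one double point.
Hence the $(n+1)$st difference of the function $i\mapsto v(J\# iL)$ vanishes, and Newton's formula gives
\[ v(J\# qL)=v(J)+\sum_{i=1}^n\binom{q}{i}c_i \]
for some $c_i\in\Z/2^k$.
As $i\binom{q}{i}=q\binom{q-1}{i-1}$ and $i<2^n$, each of these binomial coefficients is divisible by $2^k$.
\end{proof}

Next we translate Stanford's theorem into the language of words.

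\begin{itemize}
\item $F_s$ is the free group on the {\em letters\/} $t_{ac}$, $1\leq a<c\leq s$.
A {\em word\/} is a product of letters, without inverses.
\item $\mu$ is the Magnus expansion, the homomorphism from $F_s$ to the units of the ring of integral power series
in noncommuting variables $X_{ac}$ given by $\mu(t_{ac})=1+X_{ac}$.
We identify monomials with words.
\item For $p\in\gamma_jF_s$, the part of $\mu(p)$ of degree $j$ is denoted by $p_{(j)}$.
Recall that $\mu(p)=1+p_{(j)}+(\mbox{terms of degree}>j)$.
\item $D(u)$ is the following chord diagram of a word $u$.
Cut an oriented circle into consecutive arcs $1,\dots,s$, called {\em strands\/}.
For each letter $t_{ac}$ of $u$ draw a chord from strand $a$ to strand $c$,
so that along each strand the endpoints appear in the order of the letters.
\item $W_j(u)=W_{\psi_j}(D(u))$ for a word $u$ of length $j$. We extend $W_j$ linearly.
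\end{itemize}

\begin{lemma}\label{lem:words}
There is $s\geq2$ such that, for $1\leq j\leq n$, every element of $Q^j/Q^{j+1}$
equals $W_j(p_{(j)})$ for some $p\in\gamma_jF_s$.
\end{lemma}

\begin{proof}
The group $Q$ is finite, and unused strands do not affect $D(u)$.
So it is enough to find a suitable $s$ for one element $\psi_j(J)$, where $J$ is $(j-1)$-equivalent to the unknot.
Write $J$ as the closure of $pb$ by Lemma~\ref{lem:known}(2), and let $s$ be the number of strings.
Number the strings in the order in which the closure of $b$ visits them.
Send $t_{ac}$ to the standard generator of the pure braid group which links strings $a$ and $c$.
This map is onto, so $p$ lifts to an element of $\gamma_jF_s$, which we also call $p$.

Let $\theta$ be the linear map on $\Z[F_s]$ that sends $w$ to the value of $\psi_j$ on the closure of $wb$.
Each standard generator arises from the trivial braid by making one negative crossing between its two strings positive.
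Thus, for letters $t_1,\dots,t_i$, the map $\theta$ sends $w(t_1-1)\cdots(t_i-1)$
to the value of $\psi_j$ on a knot with $i$ double points, whose chord diagram is $D(t_1\cdots t_i)$.
It follows that $\theta$ vanishes on $I^{j+1}$, where $I$ is the augmentation ideal, and that
$\theta\bigl((t_1-1)\cdots(t_j-1)\bigr)=W_j(t_1\cdots t_j)$.
Modulo $I^{j+1}$, the element $p-1$ is $p_{(j)}$ with each $X_{ac}$ replaced by $t_{ac}-1$.
Since $\theta(1)=0$, we get $\psi_j(J)=\theta(p-1)=W_j(p_{(j)})$.
\end{proof}

A {\em necklace with $h$ beads\/} is an embedded graph made of an oriented circle,
on which $h$ disjoint {\em old arcs\/} are marked,
and of $h$ {\em new arcs\/}, one with the same initial and terminal point as each old arc.

\begin{itemize}
\item The {\em bead\/} $d_i$ is the closed curve which follows the $i$th new arc and returns along the $i$th old arc.
\item For $S\subseteq\{1,\dots,h\}$, the knot $C_S$ is the circle with the old arcs indexed by $S$ replaced by the new ones.
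\item $\Delta v=\sum_S(-1)^{h-|S|}\,v(C_S)$.
\item A {\em pairing\/} $\pi$ is a partition of the beads into pairs.
Joining the old arcs of each pair by a chord gives a chord diagram $D_\pi$.
\end{itemize}

For $v=a_2$ the next lemma is the $D_4$ lemma of Foisy~\cite{Fo} and of Taniyama and Yasuhara~\cite{TY}.
The general statement belongs to Gusarov's theory of interdependent modifications \cite{Gu2,BN}.
We prove the form that we need.

\begin{lemma}\label{lem:necklace}
Let $v$ have order at most $j$, and consider a necklace with $h$ beads.
If $h>2j$, then $\Delta v=0$. If $h=2j$, then
\[ \Delta v=\sum_\pi\ \Bigl(\prod_{\{a,b\}\in\pi}\lk(d_a,d_b)\Bigr)\,W_v(D_\pi). \]
\end{lemma}

\begin{proof}
We allow the circle to have $e$ double points away from the beads.
The two hypotheses become $h>2(j-e)$ and $h=2(j-e)$, and $D_\pi$ acquires a chord for each double point.
We use induction on $h$. For $h=0$ both assertions hold by definition.

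Let $h\geq1$ and $h\geq2(j-e)$.
By isotopies and crossing changes, move the first new arc until it runs alongside the first old arc,
so that $d_1$ bounds a disk whose interior misses the necklace.
In this final position $\Delta v=0$, because the terms cancel in pairs, and $\lk(d_1,d_b)=0$ for all $b\neq1$.

A crossing change with the first old arc affects no $C_S$.
Any other crossing change affects just those $C_S$ which contain both crossing arcs.
Up to sign, it changes $\Delta v$ by the value of $\Delta v$ on the necklace at the moment of crossing,
where each bead involved is replaced by the one of its two arcs that takes part.
This necklace has $e+1$ double points.
If only the first bead is involved, it has $h-1>2(j-e-1)$ beads, and the change is zero by induction.
If a second bead $d_b$ is involved, it has $h-2$ beads.
When $h>2(j-e)$ the change is again zero, which proves the first assertion.

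When $h=2(j-e)$, induction shows that the change is $\pm Y_b$, where
\[ Y_b=\sum_{\pi\ni\{1,b\}}\ \Bigl(\prod_{\{a,c\}\in\pi,\ \{a,c\}\neq\{1,b\}}\lk(d_a,d_c)\Bigr)\,W_v(D_\pi). \]
This element is constant during the motion.
If a negative crossing with the new arc of $d_b$ becomes positive,
then $\Delta v$ increases by $Y_b$ and $\lk(d_1,d_b)$ increases by $1$.
For the old arc of $d_b$ both signs are reversed.
So $\Delta v-\sum_b\lk(d_1,d_b)Y_b$ is constant during the motion, and it is zero at the end.
\end{proof}

The remaining sections are arranged by the modulus $m$.
In Section~\ref{sec:even} we prove Theorem~\ref{thm:main2}, which contains one implication of Theorem~\ref{thm:main1}.
Following Negami~\cite{Ne}, we begin by applying Ramsey's theorem to an ordering of the vertices.
We then build pairs of beads with odd linking number, in which neither bead has any effect by itself.
By Lemma~\ref{lem:necklace} such a pair imitates an odd number of crossing changes,
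and Lemma~\ref{lem:words} lets us correct the invariants one order at a time.
In Section~\ref{sec:odd} we exclude all other moduli.
In Section~\ref{sec:two} we deduce Theorem~\ref{thm:main3}.

\section{$m=2^k$} \label{sec:even}

Fix $r$, $n$, and $k$, and let $s$ be given by Lemma~\ref{lem:words}.
We use Ramsey's theorem in the following form.
Suppose that the subsets of size at most $h$ of a sufficiently large set are colored with a bounded number of colors.
Then there is a subset of any prescribed size in which the color of a set of at most $h$ elements depends only on its size.

\subsection{The choice of $N$} \hspace{1cm}

Let $\Lambda$ be the ring of noncommutative polynomials in the $X_{ac}$ over $\Z/q$, modulo the terms of degree greater than $n$.
From here on $\mu$ takes its values in $\Lambda$.
Since $\Lambda$ is finite, $\mu(F_s)$ is a finite group, and the inverse of each generator is a positive power of it.
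So there is $\ell\geq n$ such that every element of $\mu(F_s)$ is the image of a word of length at most $\ell$.

Choose $M$ so large that Ramsey's theorem applies to an $M$-element set,
with $h=n$, with $|Q|^{s^{2n}}$ colors, and with prescribed size $\ell$. Put
\[ \sigma=rM\binom{s}{2}+q\binom{r}{2}. \]

Take an embedding of $K_N$ and order its vertices linearly.
A {\em configuration\/} is an oriented cycle, or an ordered pair of disjoint oriented cycles.
Its {\em value\/} is $\psi$ of the cycle in the first case, and the linking number modulo $q$ in the second.
Two configurations {\em have the same pattern\/} if an order-preserving bijection between their vertex sets
carries one to the other.
Color each set of at most $8\sigma$ vertices by the list, indexed by patterns,
of the values of the configurations with that vertex set.
The number of colors is bounded in terms of $r$, $n$, and $k$.
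Hence, for $N$ large in terms of these three numbers alone, there is a set $U$ of $8\sigma$ vertices such that
\begin{equation}\label{eq:hom}
\mbox{configurations in $U$ with the same pattern have the same value.}
\end{equation}
All vertices below belong to $U$.

\subsection{Switches} \hspace{1cm}

\vspace{2mm}
\noindent {\bf Claim 1.} \hspace{1mm}
Let $d$ be a $4$-cycle $a\,x'\,a'\,x$, and let $C$ be a cycle disjoint from $d$.
If neither $a$, nor $a'$, nor any vertex of $C$ lies between $x$ and $x'$ in the ordering,
then $\lk(d,C)\equiv0\pmod q$.

\begin{proof}
As a $1$-cycle, $d$ is the difference of the triangles $a\,x'\,a'$ and $a\,x\,a'$.
Together with $C$, these form two configurations with the same pattern. Apply \eqref{eq:hom}.
\end{proof}

Divide $U$ into $\sigma$ intervals of eight consecutive vertices, called {\em switches\/}.
Consider the first switch, with vertices $y_1<\dots<y_4<z_1<\dots<z_4$.
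By a theorem of Sachs~\cite{Sa}, every embedding of $K_{4,4}$ contains two disjoint $4$-cycles with odd linking number.
Take such a pair in the complete bipartite graph between the $y_i$ and the $z_i$.
Since $q$ is even, Claim 1 shows that neither cycle contains two consecutive $z_i$.
So the cycles are $a\,z_3\,a'\,z_1$ and $b\,z_2\,b'\,z_4$, where $\{a,a',b,b'\}=\{y_1,\dots,y_4\}$.
We make them into beads as follows.
\[
\begin{array}{l|cc}
 & \mbox{old arc} & \mbox{new arc}\\ \hline
\mbox{first bead} & a\,z_1\,a' & a\,z_3\,a'\\
\mbox{second bead} & b\,z_4\,b' & b\,z_2\,b'
\end{array}
\]
Let $\lambda$ be the linking number of these beads. It is odd, and hence invertible modulo $q$.

Copy the two beads to every other switch by the order-preserving bijection.
By \eqref{eq:hom} and Claim 1, two distinct beads $d$ and $d'$ satisfy
\begin{equation}\label{eq:lk}
\lk(d,d')\equiv
\begin{cases}
\lambda & \mbox{if they belong to the same switch,}\\
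0 & \mbox{otherwise}
\end{cases}
\pmod q.
\end{equation}

We now string the beads into $r$ disjoint necklaces.
Assign to each $i\in\{1,\dots,r\}$ a sequence of $M$ {\em blocks\/},
where a block consists of one switch for each letter $t_{ac}$.
The first bead of that switch is assigned to strand $a$, and the second to strand $c$.
Assign $q$ of the remaining switches to each pair $i<i'$,
giving their first beads to $i$ and their second beads to $i'$.
These are the {\em linking switches\/}.

The $i$th necklace visits the beads of its strand $1$, then those of its strand $2$, and so on up to strand $s$,
and finally its beads from linking switches.
Along each strand it takes the blocks in increasing order; the remaining choices of order are arbitrary.
The terminal vertex of each bead is joined to the initial vertex of the next, cyclically, by an edge of $K_N$.
A choice of the old or the new arc in every bead gives disjoint oriented cycles $C_1,\dots,C_r$.

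\vspace{2mm}
\noindent {\bf Claim 2.} \hspace{1mm}
Consider a configuration $C_i$ or $(C_i,C_{i'})$, and exchange the two arcs of one bead.
If the configuration does not use the new arc of the other bead of that switch, then its value does not change.

\begin{proof}
The exchange replaces $z_1$ by $z_3$, or $z_4$ by $z_2$, or does the reverse.
In either case only one vertex of $U$ lies between the two exchanged vertices,
and it is the middle vertex of the new arc of the other bead.
So the pattern does not change.
\end{proof}

A switch is {\em on\/} if both of its new arcs are chosen, and {\em off\/} if both of its old arcs are chosen.

\subsection{The knots} \hspace{1cm}

Fix $i$ and leave the linking switches off.
For a set $Z$ of switches in the blocks of $i$, let $g(Z)$ be the value of $\psi(C_i)$
when the switches in $Z$ are on and the others are off.
By M\"obius inversion there are unique elements $c(Y)\in Q$ with
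\[ g(Z)=\sum_{Y\subseteq Z}c(Y) \qquad \mbox{for all } Z. \]
If the switches of $Y$ lie in distinct blocks, then their letters, read in the order of the blocks, {\em spell\/} a word.

\vspace{2mm}
\noindent {\bf Claim 3.} \hspace{1mm}
Let $1\leq j\leq n$. In $Q/Q^{j+1}$ we have $c(Y)=0$ if $|Y|>j$,
and $c(Y)=\lambda^jW_j(u)$ if $Y$ spells a word $u$ of length $j$.

\begin{proof}
Let $S$ be any set of beads from the blocks of $i$,
and let $f(S)$ be the value of $\psi(C_i)$ when the new arcs are chosen exactly in $S$.
By Claim 2, we may remove from $S$ every bead whose partner is not in $S$ without changing $f(S)$.
Hence $f(S)$ is the sum of $c(Y)$ over the sets $Y$ all of whose beads lie in $S$.
By the uniqueness of M\"obius inversion, $c(Y)$ equals $\Delta\psi$ for the necklace
which retains only the $2|Y|$ beads of $Y$ and follows the old arcs elsewhere.

Apply Lemma~\ref{lem:necklace} to this necklace and the invariant $\psi_j$.
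The first assertion is immediate.
For the second, recall that $q$ annihilates $Q$.
By \eqref{eq:lk}, the only pairing that can contribute is the one which joins the two beads of each switch.
Its product of linking numbers is $\lambda^j$ modulo $q$, and its chord diagram is $D(u)$.
\end{proof}

Since $Q^{n+1}=0$, the case $j=n$ gives $c(Y)=0$ whenever $|Y|>n$.
We know nothing about the terms of lower degree in Claim 3, but we can make them independent of position.
Color each set of $h\leq n$ blocks by the function which sends a word of length $h$ to $c(Y)$,
where $Y$ is the set of switches in those blocks that spells the word.
By the choice of $M$ there are $\ell$ blocks in which $c(Y)$ depends only on the word $u$ spelled by $Y$.
Denote this element by $c(u)$, and extend $c$ linearly to a map $\Lambda\to Q$.

Let $Z$ be a set of switches in these $\ell$ blocks which spells a word $w$.
Expanding the product $\mu(w)$ gives one monomial for each subset of $Z$ of size at most $n$, so $g(Z)=c(\mu(w))$.
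By the choice of $\ell$, it follows that for {\em every\/} $w\in F_s$ the element
\[ x(w)=c(\mu(w)) \]
is the value of $\psi(C_i)$ for some setting of the switches.

\vspace{2mm}
\noindent {\bf Claim 4.} \hspace{1mm}
The map $x\colon F_s\to Q$ is onto.

\begin{proof}
Let $w\in F_s$ and $p\in\gamma_jF_s$.
Then $\mu(wp)-\mu(w)$ is $p_{(j)}$ plus terms of degree greater than $j$.
By Claim 3,
\begin{equation}\label{eq:step}
x(wp)=x(w)+\lambda^jW_j(p_{(j)}) \quad \mbox{in } Q/Q^{j+1}.
\end{equation}

Given $\xi\in Q$, we find $w_1,\dots,w_{n+1}$ with $\xi-x(w_j)\in Q^j$.
Take $w_1=1$.
Suppose that $w_j$ has been found, where $j\leq n$.
Since $\lambda$ is invertible modulo $q$, Lemma~\ref{lem:words} provides $p\in\gamma_jF_s$ with
$\lambda^jW_j(p_{(j)})=\xi-x(w_j)$ in $Q^j/Q^{j+1}$.
By \eqref{eq:step} we can take $w_{j+1}=w_jp$.
In the end $x(w_{n+1})=\xi$.
\end{proof}

Thus we can set the switches in the blocks of each $i$ so that $\psi(C_i)=\psi(J_i)$.
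By Lemma~\ref{lem:period}, the cycle $C_i$ is then $(n,2^k)$-congruent to $J_i$.

\subsection{The linking numbers} \hspace{1cm}

Turn on one linking switch of the pair $i<i'$, with beads $d$ and $d'$.
Among the cycles $C_1,\dots,C_r$ and their pairs, only the pair $C_i,C_{i'}$ meets both beads.
By Claim 2, no value of $\psi$ changes, and no other linking number changes modulo $q$.
The linking number of $C_i$ and $C_{i'}$ increases by
\[ \lk(d,C_{i'})+\lk(C_i,d')+\lk(d,d'), \]
where the cycles are taken before the change.
Modulo $q$ the first two terms vanish by Claim 2, and the third is $\lambda$.
There are $q$ such switches and $\lambda$ is invertible modulo $q$.
So we can give $\lk(C_i,C_{i'})$ any residue modulo $q$, independently for all pairs.
This proves Theorem~\ref{thm:main2}, and the case $r=1$ shows that (2) implies (1) in Theorem~\ref{thm:main1}.

\section{$m\neq2^k$} \label{sec:odd}

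In this section we show that (1) of Theorem~\ref{thm:main1} fails for $n=3$ whenever $m$ has an odd prime factor $p$.
An analogous observation for linking numbers is \cite[Theorem 4.3]{AKS}.

\begin{lemma}\label{lem:mirror}
Let $p$ be an odd prime and $n\geq1$.
Every graph has an embedding in which each cycle is $(n,p)$-congruent to its mirror image.
\end{lemma}

\begin{proof}
Put $h=p^n$.
Take a diagram of the graph and replace each crossing by a twist region with $h$ half twists.
Since $h$ is odd, this is again a diagram of the same graph.
Its mirror image has $-h$ half twists in each region,
so the two diagrams differ by $h$ full twists in each region.

Fix a cycle and a $\Z/p$-valued invariant $v$ of order at most $n$.
Let $f(t)$ be the value of $v$ on the cycle after $t$ full twists are added to one region,
the other regions being fixed in any way.
If the cycle does not use both strands of the region, then $f$ is constant.
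Otherwise a full twist amounts to a crossing change, so the $(n+1)$st difference of $f$ is,
up to sign, the value of $v$ on a knot with $n+1$ double points, which is zero.
Since $p$ divides $\binom{h}{i}$ for $1\leq i\leq n$, Newton's formula gives $f(t+h)=f(t)$.
Now change the regions one at a time.
\end{proof}

There is an integer-valued invariant $v_3$ of order three which changes sign under mirror image
and equals $1$ on the right-handed trefoil.
In the embedding of Lemma~\ref{lem:mirror} with $n=3$, every oriented cycle has $v_3\equiv-v_3\pmod p$,
and so $v_3\equiv0\pmod p$.
Hence no cycle is $(3,m)$-congruent to the trefoil, however large the graph is.
This completes the proof of Theorem~\ref{thm:main1}.

\section{Genus, braid index, and bridge number} \label{sec:two}

We prove the three parts of Theorem~\ref{thm:main3} by choosing the knot $J$ in Theorem~\ref{thm:main1}.
Let $E$ denote the figure-eight knot, and let $a_{2i}$ denote the coefficient of $z^{2i}$ in the Conway polynomial,
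an invariant of order at most $2i$.

For (1), take a knot $L$ on which $v$ differs from its value on the unknot.
As in the proof of Lemma~\ref{lem:period}, $v(iL)$ is a polynomial in $i$.
It is not constant, so some knot $J$ has $|v(J)|>t$.
Choose $k$ with $2^k>|v(J)|+t$.
Every integer congruent to $v(J)$ modulo $2^k$ has absolute value greater than $t$, and (1) follows.

For (2), we may enlarge $t$ to a power of two.
Let $C$ be a cycle which is $(4t,2)$-congruent to $tE$.
The Conway polynomial of $tE$ is $(1-z^2)^t$.
So $a_{2t}(C)$ is odd, and $C$ has genus at least $t$.

Let $P(\alpha,z)$ be the HOMFLY polynomial, with $\alpha^{-1}P_+-\alpha P_-=zP_0$.
For a knot $L$, write $P_L(\alpha,0)=\rho_L(y)$, a Laurent polynomial in $y=\alpha^2$.
It is multiplicative under connected sum, and $\rho_E=y^{-1}-1+y$.
The coefficient of $(y-1)^i$ in its expansion at $y=1$ is an integer-valued Vassiliev invariant of order at most $i$.
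Modulo $2$ we have $(y-1)^{4t}=y^{4t}-1$, and therefore
\[ \rho_C=(y^{-1}+1+y)^t=y^{-t}+1+y^t \quad \mbox{in } (\Z/2)[y^{\pm1}]/(y^{4t}-1). \]
Thus $\rho_C$ has nonzero terms whose exponents are congruent to $-t$, $0$, and $t$ modulo $4t$.
These are three distinct multiples of $t$, so the $\alpha$-span of $P_C$ is at least $4t$.
By the inequality of Morton~\cite{Mo} and of Franks and Williams~\cite{FW},
the braid index exceeds half of this span.
Hence $C$ has braid index at least $2t+1$.

For (3), we use a theorem of Murasugi~\cite{Mu}:
modulo $2$, the Alexander polynomial of a two-bridge knot is that of the $(2,2h+1)$ torus knot for some $h\geq0$.
So a knot of bridge number at most two satisfies
\[ (a_2,a_4,a_6)\equiv\left(\binom{h+1}{2},\binom{h+2}{4},\binom{h+3}{6}\right)\pmod 2. \]
The right-hand side depends only on $h$ modulo $8$.
For $h=0,1,2,3$ it is $(0,0,0)$, $(1,0,0)$, $(1,1,0)$, $(0,1,1)$,
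and for $h=4,5,6,7$ it takes the same values in reverse order.
The knot $E\# E$ has Conway polynomial $1-2z^2+z^4$, which gives $(0,1,0)$.
Hence a cycle which is $(6,2)$-congruent to $E\# E$ has bridge number at least three.

\end{document}
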